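# The Cherrier–Escobar problem on four-manifolds with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case, Lin, McKeown, Ndiaye and Yang found $C^3$ conformal metrics on the Euclidean half-ball with $Q=0$, $T=0$ and constant corner curvature $U$, and posed the problem for general four-manifolds with corners. We solve the general problem under a kernel condition and a nonresonance condition, analogous to those used for closed manifolds. The corner angle may vary, and our metrics are $C^\infty$ up to the corner. On the half-ball we classify all solutions with smooth Neumann data.

## 1. Introduction

Let $(X,g)$ be a compact connected Riemannian four-manifold with corners, with $\partial X=M\cup N$ and $\Sigma=M\cap N=\partial M=\partial N\neq\emptyset$. The faces $M,N$ and the corner $\Sigma$ may be disconnected. The interior angle is a smooth function $\theta:\Sigma\to(0,\pi)$. We write $\mu$ for the inward unit normal of a face, and $\nu$ for the inward unit conormal of $\Sigma$ in that face.

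Branson's curvature $Q$ on $X$, the Chang–Qing curvature $T$ on the faces [CQ], and McKeown's curvature $U$ on $\Sigma$ [M] transform under $\tilde g=e^{2\omega}g$ by
$$\tilde Q=e^{-4\omega}(Q+P_4\omega),\qquad \tilde T=e^{-3\omega}(T+P_3\omega),\qquad \tilde U=e^{-2\omega}(U+P_2\omega).$$
We use the normalizations of [CLMNY] and recall the operators in §2. The contribution of these curvatures to the Gauss–Bonnet formula is the conformal invariant
$$\kappa=\tfrac12\int_XQ+\int_{\partial X}T+\int_\Sigma U .$$
The problem is to find $\tilde g$ with $\tilde Q=0$, $\tilde T=0$ and $\tilde U$ constant.

### Known results

For closed manifolds, constant $Q$-curvature metrics were found by Chang–Yang [CY] and Djadli–Malchiodi [DM]. For smooth boundary, Ndiaye [N] obtained $Q=0$ and $T$ constant, assuming that the kernel of the energy form consists of constants and that $\kappa\notin4\pi^2\mathbb N$, where $\mathbb N=\{1,2,\dots\}$. Recent work such as [HNSW, SWZ] also concerns smooth boundaries. With corners, the only existence result I know is the following.

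**Theorem A** [CLMNY]. *Let $X=B^4_+$, $M=S^3_+$, $N=B^3$. Let $\psi\in C^\infty(M)$ and $\varphi\in C^\infty(N)$ satisfy $\nu_M\psi=\nu_N\varphi-\varphi=\pi/4$ on $\Sigma$. Then there is a unique $\omega\in C^3(X)$ with $\omega|_\Sigma=0$, $\mu_M\omega=\psi$, $\mu_N\omega=\varphi$, $\tilde Q=\tilde T=0$ and $\tilde U=\pi$.*

The ansatz $\omega|_\Sigma=0$ makes that problem linear, and its solutions are in general not $C^4$. The authors state existence on a general manifold as their ultimate goal.

### New results

Let $\mathcal H=\{v\in H^2(X):\mu v=0\text{ on both faces}\}$. Our kernel hypothesis is conformally invariant:

**(H)** If $v\in\mathcal H$ and $\frac12\int_XvP_4u+\int_{\partial X}vP_3u+\int_\Sigma vP_2u=0$ for all $u\in C^\infty(X)$, then $v$ is constant.

It follows from the analogue of the hypothesis in [DM, N], namely $\ker\mathcal E=\mathbb R$ for the energy form $\mathcal E$ defined in §2. No positivity is assumed.

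**Theorem 1.** *Assume (H) and $\kappa\notin4\pi^2\mathbb N$. For every positive $F\in C^\infty(\Sigma)$ there is $\omega\in C^\infty(X)$, smooth up to the corner, such that*
$$\tilde Q=0,\qquad\tilde T=0,\qquad\tilde U=(\operatorname{sgn}\kappa)\,F .$$
*In particular, $\tilde U$ can be made constant. If $\ker\mathcal E=\mathbb R$, the Neumann data $(\mu_M\omega,\mu_N\omega)$ of such solutions are dense in $H^{1/2}(M)\oplus H^{1/2}(N)$.*

**Theorem 2.** *Hypothesis (H) holds if and only if the system $P_4u=a$, $P_3u=b$, $P_2u=q$ has a solution $u\in C^\infty(X)$ for all smooth data with $\frac12\int_Xa+\int_{\partial X}b+\int_\Sigma q=0$. Here $b=(b_M,b_N)$, and no compatibility at the corner is required.*

The half-ball has the resonant value $\kappa=4\pi^2$. We treat it together with all *lenses*. A lens is the intersection of a closed ball in $\mathbb R^4$ with a closed ball or half-space, where the two boundaries meet transversally.

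**Theorem 3.** *Let $X$ be a lens, and let $\tilde K$ be the Gauss curvature of $\tilde g|_\Sigma$.*

*(a) If $\omega\in C^3(X)$ and $\tilde Q=\tilde T=0$, then $\tilde U=\pi\tilde K$.*

*(b) Every $f\in C^\infty(\Sigma)$ extends to $\omega\in C^\infty(X)$ with $\tilde Q=\tilde T=0$. For $f=0$, $\tilde U$ is constant.*

*(c) Let $X=B^4_+$ and let $\psi,\varphi$ be smooth. There is $\omega\in C^3(X)$ with $\mu_M\omega=\psi$, $\mu_N\omega=\varphi$, $\tilde Q=\tilde T=0$ and $\tilde U=\pi$ if and only if*
$$\nu_M\psi=\nu_N\varphi-\varphi=\frac\pi4\,\frac{1-|p|^2}{(1-p\cdot y)^2}\qquad(y\in S^2)\tag{1}$$
*for some $p\in\mathbb R^3$ with $|p|<1$. The solution is then unique, with no assumption on $\omega|_\Sigma$.*

Theorem A corresponds to $p=0$, and we use it only in the proof of (c). By (a) and the Kazdan–Warner obstruction [KW], the conclusion of Theorem 1 fails on the half-ball for $F=2+y_1$. So the nonresonance hypothesis cannot simply be dropped. We do not settle the constant-curvature problem for general resonant manifolds.

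The proof has four steps.

1. On solutions of $P_4u=P_3u=0$, the operator $P_2$ equals $-\pi\Delta_\Sigma$ up to lower order, whatever the angle (§3).
2. The underdetermined operator $(P_4,P_3)$ has a right parametrix that creates no corner singularities (§4).
3. Min-max gives weak solutions, which may be singular along $\Sigma$ (§5).
4. Varying the free boundary data, a Baire category argument and a fixed point argument give a smooth solution (§6).

## 2. Green's formula and function spaces

Bars denote intrinsic objects of a face, and $\sum$ denotes the sum over the two faces. Put $\gamma u=u|_\Sigma$, and let $|\cdot|_t$ be the norm of $H^t(\Sigma)$. Let $L$ and $H=\operatorname{tr}L$ be the second fundamental form and mean curvature of a face. With $A=2\mathrm{Ric}-\frac23\mathrm{Scal}\,g$ and $S=L-\frac23H\bar g$, we have
$$\begin{aligned}
P_4u&=\operatorname{div}(\nabla\Delta u+A\nabla u),\\
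P_3u&=\tfrac12\langle\mu,\nabla\Delta u+A\nabla u\rangle+\overline{\operatorname{div}}(\bar\nabla\mu u+S\bar\nabla u),\\
P_2u&=\operatorname{div}_\Sigma((\theta-\pi)\nabla_\Sigma u)+\textstyle\sum\langle\nu,\bar\nabla\mu u+S\bar\nabla u\rangle .
\end{aligned}$$
These agree with the formulas in [CLMNY]. For $P_3$, use the Codazzi and Gauss equations
$$\overline{\operatorname{div}}S=\tfrac13dH-\mathrm{Ric}(\mu,\cdot),\qquad \tfrac12A(\mu,\mu)=\tfrac16\mathrm{Scal}-\tfrac12\overline{\mathrm{Scal}}-\tfrac12|\mathring L|^2+\tfrac13H^2 .$$
For $P_2$, use $d\theta=-\sum L(\nu,\cdot)$ on $T\Sigma$ and $S(\nu_M,\nu_M)=\frac13H_M+\eta_M\cot\theta-\eta_N\csc\theta$. Here $\eta_M,\eta_N$ are the mean curvatures of $\Sigma$ in the faces.

For smooth $u$ and $v\in\mathcal H$, integration by parts gives
$$\tfrac12\int_XvP_4u+\int_{\partial X}vP_3u+\int_\Sigma vP_2u=B(u,v),\tag{2}$$
where
$$B(u,v)=\tfrac12\int_X\big(\Delta u\Delta v-A(\nabla u,\nabla v)\big)-\int_{\partial X}\langle\bar\nabla\mu u+S\bar\nabla u,\bar\nabla v\rangle+\int_\Sigma(\pi-\theta)\langle\nabla_\Sigma u,\nabla_\Sigma v\rangle .$$
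The *energy form* $\mathcal E$ is the restriction of $B$ to $\mathcal H\times\mathcal H$. It is symmetric.

If $A\le0$ and $S\le0$, then $\ker\mathcal E=\mathbb R$. This covers all lenses. It also covers $S^2\times\Omega$, where $\Omega\subset S^2$ is a convex geodesic quadrilateral; in that case $\kappa=8\pi^2-\frac{8\pi}3|\Omega|$.

**Ambient spaces.** Double $X$ twice and extend $g$ smoothly. This realizes $X$ as $\{\rho_M\ge0,\rho_N\ge0\}$ in a closed manifold $\hat X$, where $\rho_M,\rho_N$ are defining functions of hypersurfaces meeting transversally exactly in $\Sigma$. The domain $X_M=\{\rho_M\ge0\}$ has smooth boundary $\hat M$, the double of $M$.

Sobolev spaces on $X,M,N$ are spaces of restrictions. The space $\tilde H^t(M)$ consists of the elements of $H^t(\hat M)$ supported in $M$, and its dual is $H^{-t}(M)$. We write $\mathrm{Ext}$ for an extension operator that is bounded on all $H^t$ at once; such operators exist on Lipschitz domains [R].

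**Polar coordinates.** Polar coordinates $(r,\tau,y)\in[0,r_0)\times[0,1]\times\Sigma$ about the corner, with faces $\tau=0$ and $\tau=1$, give
$$g=dr^2+\theta(y)^2r^2d\tau^2+g_\Sigma+r\,g',\tag{3}$$
where $g'$ has coefficients smooth in $(r,\tau,y)$ in the coframe $dr,\ r\,d\tau,\ dy$. Hence
$$\nabla\tau/|\nabla\tau|^2=\partial_\tau+O(r^2)\partial_r+O(r^2)\partial_y.$$
Redefine $r$ and $y$ to be constant along this field and unchanged on $\tau=0$. They change by $O(r^2)$, so (3) persists, and now $\partial_\tau$ is normal to both faces.

Write $\nabla^\perp=(\partial_r,r^{-1}\partial_\tau)$, and extend $r$ as a positive function away from $\Sigma$. Let $\mathcal H_0=\mathcal H\cap\ker\gamma$.

**Lemma 4.**

*(a) $\|v\|_{H^2}\le C(\|\Delta v\|_{L^2}+\|v\|_{H^1})$ on $\mathcal H$. Hence $\mathcal E$ is the sum of a coercive form and a compact form.*

*(b) $B$ extends to a bounded form on $H^2(X)\times\mathcal H$.*

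*(c) Restriction to the faces maps $\mathcal H_0$ onto $\tilde H^{3/2}(M)\oplus\tilde H^{3/2}(N)$, with kernel $H_0^2(X)$.*

*Proof.* If $w\in H^1$ vanishes on one face, the Poincaré inequality in $\tau$ gives $\|w/r\|_{L^2}\le C\|w\|_{H^1}$. Apply this to $\mu_Mv$ and $\mu_Nv$, with the normals extended smoothly. Since $0<\theta<\pi$, we obtain, near $\Sigma$,
$$\|r^{-1}\nabla^\perp v\|_{L^2}\le C\|v\|_{H^2}\qquad(v\in\mathcal H).\tag{4}$$
Fix an angular cutoff $\chi_M$ on $X\setminus\Sigma$, equal to $1$ near $M\setminus\Sigma$ and to $0$ near $N\setminus\Sigma$, with $|\nabla^j\chi_M|\le Cr^{-j}$.

(a) Away from $\Sigma$ the estimate is standard. Near $y_0\in\Sigma$, localize with cutoffs independent of $\tau$. Let $g_0$ be the flat wedge metric obtained by freezing (3) at $y_0$. In a small neighbourhood,
$$|\nabla_g^2v-\nabla_{g_0}^2v|\le\varepsilon r^{-1}|\nabla^\perp v|+C|dv|.$$
The estimate holds for $g_0$, by $H^2$ regularity of the Neumann problem in convex domains [G, Theorem 3.2.1.3]. The error is absorbed using (4).

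(b) Only $\int_M\langle\bar\nabla\mu u,\bar\nabla v\rangle$ near $\Sigma$, and its analogue on $N$, need comment. We have $\mu u,\bar\nabla v\in H^{1/2}(M)\subset L^2(dr;H^{1/2}(\Sigma))$, which controls the terms containing $\partial_y\mu u$. By (4), the $\partial_r$-component of $\bar\nabla v$ is the trace of some $w\in H^1$ with $w/r\in L^2$. Then $\chi_Mw$ extends by zero to $H^1(X_M)$. So this component lies in $\tilde H^{1/2}(M)$ and pairs with $\partial_r\mu u\in H^{-1/2}(M)$.

(c) For $v\in\mathcal H_0$, the radial Hardy inequality and (4) give $v/r^2\in L^2$. Integration by parts in $y$ then gives $\partial_yv/r\in L^2$. Thus $\chi_Mv$ extends by zero to $H^2(X_M)$, and $v|_M\in\tilde H^{3/2}(M)$.

Conversely, let $\zeta\in\tilde H^{3/2}(M)$, and take $V\in H^2(X_M)$ with Cauchy data $(\zeta,0)$. Both $V$ and $dV$ vanish on $\hat M\setminus M$. The angular Poincaré inequality in $X_M$ gives $dV/r,\ V/r^2\in L^2$. So $\chi_MV\in\mathcal H_0$, and its traces on $M$ and $N$ are $\zeta$ and $0$. The kernel is $H^2_0(X)$ because $X$ is Lipschitz. ∎

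By (a), the map $H^2(X)\ni u\mapsto B(u,\cdot)\in\mathcal H^*$ has closed range of finite codimension. Thus (H) says exactly that
$$\{B(u,\cdot):u\in H^2(X)\}=\{\xi\in\mathcal H^*:\xi(1)=0\}.\tag{5}$$

## 3. The corner identity

**Proposition 5.** *There is a bounded operator $E:H^1(\Sigma)\to\mathcal H$ with $\gamma E=1$ such that, for every integer $s\ge2$,*
$$\Big|B(u,E\phi)-\pi\int_\Sigma\langle\nabla\gamma u,\nabla\phi\rangle\Big|\le C_s\|u\|_{H^s(X)}\,|\phi|_{5/2-s}.\tag{6}$$

*Proof.* Let $\Lambda=(-\Delta_\Sigma)^{1/2}$ and $\Phi(z)=zK_1(z)$, where $K_j$ are the modified Bessel functions. This is the endpoint profile of the Caffarelli–Silvestre extension [CS]. It satisfies $\Phi(0)=1$, $\Phi'=-zK_0$ and $\Phi''=\Phi'/z+\Phi$. For a cutoff $\chi$ equal to $1$ near $0$, set
$$v=E\phi=\chi(r)\Phi(r\Lambda)\phi,\qquad w=-\chi(r)\Lambda^2K_0(r\Lambda)\phi,$$
with $w=0$ on $\ker\Lambda$. Both functions are independent of $\tau$, so they satisfy the Neumann condition.

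By (3), on functions independent of $\tau$,
$$\Delta=\partial_r^2+r^{-1}\partial_r+\Delta_\Sigma+\mathcal R,\qquad\bar\Delta=\partial_r^2+\Delta_\Sigma+\mathcal R'.$$
The remainders have the form $r\cdot(\text{second order})+(\text{first order})$ in $\partial_r,\partial_y$, with coefficients smooth in $(r,\tau,y)$. The Hessian of $v$ is controlled by $v_{rr},\ v_r/r,\ v_{ry},\ v_{yy}$ and $dv$. Expanding $\phi$ in eigenfunctions and substituting $z=r\Lambda$ therefore gives $\|v\|_{H^2}\le C|\phi|_1$.

Put
$$e_1=\tfrac12\Delta v-w,\qquad e_2=\bar\Delta v-w,\qquad e_3=\Delta w.$$
By the Bessel equations, these arise only from $\mathcal R$, $\mathcal R'$ and derivatives of $\chi$. The terms containing derivatives of $\chi$ are smoothing. The functions $\Phi,\Phi',z\Phi,z\Phi',z\Phi''$ are $O(\min(1,z^{-1/2}))$, and $K_0,K_0',zK_0,zK_0',zK_0''$ are $O(z^{-3/2})$. So on each slice $\{(r,\tau)\}\times\Sigma$, for every real $t$,
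$$\begin{gathered}|e_1|_{t-1/2}+|dv|_{t-1/2}\le Cr^{-1/2}|\phi|_t,\qquad|e_2|_{t-1}+|dv|_{t-1}\le C|\phi|_t,\\ |e_3|_{t-3/2}\le Cr^{-3/2}|\phi|_t .\end{gathered}\tag{7}$$

By density we may take $u$ smooth and $\phi$ a finite sum of eigenfunctions. Since $\nu v=0$ on $\Sigma$,
$$-\int_{\partial X}\langle\bar\nabla\mu u,\bar\nabla v\rangle=\int_{\partial X}(w+e_2)\,\mu u.$$
As $r\to0$, we have $w,\partial_yw=O(|\log r|)$ and $rw_r\to\Lambda^2\phi$. Green's identity on $\{r>\varepsilon\}$ gives, in the limit,
$$\int_Xw\Delta u+\int_{\partial X}w\,\mu u=\int_Xe_3u-\int_\Sigma\theta\,u\,\Delta_\Sigma\phi .$$
The last term combines with the corner term of $B$. Thus the expression inside the absolute value in (6) equals
$$\int_X\big(e_1\Delta u+e_3u-\tfrac12A(\nabla u,\nabla v)\big)+\int_{\partial X}\big(e_2\,\mu u-S(\bar\nabla u,\bar\nabla v)\big)+\int_\Sigma u\langle\nabla\theta,\nabla\phi\rangle.\tag{8}$$

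By the trace theorems, $\|u\|_{H^s}$ controls

- $du$ and $\Delta u$ in $L^2(r\,dr\,d\tau;H^{s-2}(\Sigma))$;
- $du|_{\partial X}$ in $L^2(dr;H^{s-3/2}(\Sigma))$;
- $|u|_{s-1}$, uniformly over the slices.

Estimate (8) slice by slice, using (7) with $t=5/2-s$. The worst radial integral is $\int_0^{r_0}r^{-3/2}\,r\,dr$, which is finite. ∎

## 4. Smooth linear theory

In this section $s$ ranges over $\{2,4,5,6,\dots\}$. An operator between scales of spaces is *regular* if it is a single operator bounded at all these levels. A superscript $\infty$ denotes the intersection of a scale. Put
$$Y^2=\mathcal H_0^*,\qquad Y^s=H^{s-4}(X)\oplus H^{s-7/2}(M)\oplus H^{s-7/2}(N)\quad(s\ge4).$$
We embed $Y^s$ in $Y^2$ by $(a,b)\mapsto\big(v\mapsto\frac12\int_Xav+\int_{\partial X}bv\big)$. The map $\mathbf Pu=B(u,\cdot)|_{\mathcal H_0}$ is a regular operator $H^s(X)\to Y^s$. By (2), it equals $(P_4,P_3)$ for $s\ge4$.

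**Proposition 6.** *There is a regular operator $R:Y^s\to H^s(X)$ such that $\gamma R=0$ and $\mathbf PR-1$ is compact on every $Y^s$.*

The idea is that $\rho_N$ times a harmonic function solves $P_4u=0$ and $P_3^Nu=0$ to leading order. Functions of this type are used on the ball in [CLMNY]. We take the harmonic function on the smooth domain $X_M$ belonging to the *other* face, and choose it to prescribe $P_3^Mu$.

*Proof.* Let $D^j$ and $\Psi^j$ denote unspecified differential and classical pseudodifferential operators of order at most $j$. Put $\mathcal T=(1-\bar\Delta)^{3/2}$ on $\hat M$.

*Step 1: corner values.* We construct a regular operator $\Gamma:H^{s-1}(\Sigma)\to H^{s-1/2}(\hat M)$ with
$$(\Gamma f)|_\Sigma=f,\qquad\|\mathcal T\Gamma f\|_{H^{s-5/2}(M)}\le C|f|_{s-1}.\tag{9}$$
Let $x$ be the signed distance to $\Sigma$ in $\hat M$, positive in $M$, and let $\Lambda_1=(1-\Delta_\Sigma)^{1/2}$. Choose $\beta_0\in C_c^\infty(-\infty,0)$ so that the Schwartz function $\beta=(1-\partial_x^2)^{-3/2}\beta_0$ has $\beta(0)=1$. Set $\Gamma f=\chi(x)\beta(x\Lambda_1)f$.

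For any Schwartz function $\beta$, scaling shows that $f\mapsto\beta(x\Lambda_1)f$ maps $H^{t-1/2}(\Sigma)$ to $H^t(\mathbb R\times\Sigma)$. Each additional factor of $x$ gains one derivative. In particular, the error caused by $\chi$ is smoothing.

With $\mathcal T_0=(\Lambda_1^2-\partial_x^2)^{3/2}$ we have $\mathcal T_0\beta(x\Lambda_1)f=\Lambda_1^3\beta_0(x\Lambda_1)f$, which vanishes for $x>0$. The principal symbols of $\mathcal T$ and $\mathcal T_0$ agree over $x=0$, so locally $\mathcal T-\mathcal T_0=\Psi^3x+\Psi^2$. This proves (9).

Let $E'f$ be the harmonic extension of $\Gamma f$ to $X_M$, restricted to $X$. Then $E':H^{s-1}(\Sigma)\to H^s(X)$ is regular, $\gamma E'=1$, and $P_4E'f=\operatorname{div}(A\nabla E'f)\in H^{s-2}(X)$.

*Step 2: face data.* For $b\in H^{s-7/2}(M)$ put
$$k_0=\mathcal T^{-1}\mathrm{Ext}\,b,\qquad k=k_0-\Gamma(k_0|_\Sigma).$$
Then $k\in H^{s-1/2}(\hat M)$ vanishes on $\Sigma$, and $\mathcal Tk-b\in H^{s-5/2}(M)$.

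Write $\rho=\rho_N$. The formula $k/x=\int_0^1(\partial_xk)(tx,y)\,dt$ shows that $h_0=k/\rho\in H^{s-3/2}(\hat M)$. Let $h\in H^{s-1}(X_M)$ be the harmonic extension of $h_0$, and put $u=\rho h$. Then
$$\Delta u=2\langle\nabla\rho,\nabla h\rangle+h\Delta\rho\in H^{s-2}(X_M),\qquad u|_{\hat M}=k\in H^{s-1/2}(\hat M).$$
Dirichlet regularity on the smooth domain $X_M$ gives $u\in H^s$. So $R_Mb=u|_X$ defines a regular operator with $\gamma R_M=0$.

We compute $\mathbf Pu$ for smooth $b$. Since $\Delta h=0$, we have $P_4u=D^2h$. On $N$, where $\rho=0$,
$$P_3^Nu=(\mu\rho)\big(\nabla^2h(\mu,\mu)+\bar\Delta h\big)+D^1h=D^1h .$$
On $\hat M$ write $\mu h=-\mathcal Dh_0$. The Dirichlet-to-Neumann operator $\mathcal D$ is classical, with principal symbol $|\xi|$. The second-order terms with coefficient $\mu\rho$ cancel in the same way, leaving
$$P_3^Mu=-\rho\bar\Delta\mathcal Dh_0-3\langle\bar\nabla\rho,\bar\nabla\mathcal Dh_0\rangle+D^2k+\Psi^1h_0 .$$
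The commutator $[-\bar\Delta\mathcal D,\rho]$ has principal symbol $-3i|\xi|\langle\xi,d\rho\rangle$, which is that of the second term. Therefore
$$P_3^Mu=\mathcal Tk+\Psi^2k+\Psi^1h_0 .$$
For $s\ge4$, the error $\mathbf PR_Mb-(0,b,0)$ is thus bounded in $Y^{s+1}$. So it is compact as an operator into $Y^s$.

For $s=2$, we claim that the error, evaluated at $v\in\mathcal H_0$, is at most
$$C\|b\|_{H^{-3/2}}\big(\|v\|_{H^1(X)}+\|v\|_{H^1(M)}+\|v\|_{H^1(N)}\big).\tag{10}$$
The error on $M$ is bounded in $H^{-1/2}(M)$, and $v|_M\in H_0^1(M)$. Next, integrate $\int_XvD^2h$ by parts once. Since $\|h\|_{H^1}\le C\|b\|_{H^{-3/2}}$, it remains to bound integrals $\int vD^1h$ over the faces.

Tangential derivatives can be moved onto $v$, because $\gamma v=0$. A normal derivative gives a term $\int\zeta\,\mu h$, where $\zeta$ is a smooth multiple of $v$ on one face. Extend $\zeta$ by zero to $H^{1/2}(\partial X)$, and then to $Z\in H^1(X)$. The term equals $-\int_X\langle\nabla Z,\nabla h\rangle$.

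This proves (10) for smooth $b$, and hence for all $b$ by density. The norm in parentheses is compact relative to $H^2$, so the error is compact for $s=2$ as well. Define $R_N$ in the same way.

*Step 3: assembly.* Given $\xi\in Y^s$, define $a\in H^{s-4}(X)$ by $\xi=\frac12a$ on $H_0^2(X)$. Let $\mathcal Q$ be a parametrix of $P_4$ on $\hat X$, and put
$$u_1=(1-E'\gamma)\big((\mathcal Q\,\mathrm{Ext}\,a)|_X\big).$$
Then $\gamma u_1=0$ and $a'=P_4u_1-a\in H^{s-2}(X)$.

The functional $\xi-\mathbf Pu_1+(a',0,0)\in Y^s$ vanishes on $H^2_0(X)$. It therefore has the form $(0,b_M,b_N)$, with $b_M,b_N$ bounded in $H^{s-7/2}$. For $s=2$ this is Lemma 4(c). Set $R\xi=u_1+R_Mb_M+R_Nb_N$. Since $\xi\mapsto(a',0,0)$ is compact on $Y^s$, Step 2 completes the proof. ∎

**Lemma 7.** *Let $\mathsf A^s,\mathsf B^s$ be decreasing scales of Hilbert spaces, with $\mathsf A^\infty$ dense in $\mathsf A^2$. Let $P:\mathsf A^s\to\mathsf B^s$ and $R:\mathsf B^s\to\mathsf A^s$ be regular, with $PR-1$ compact on each $\mathsf B^s$. If $P:\mathsf A^2\to\mathsf B^2$ is onto, then $P$ has a regular right inverse of the form $(R+R_*)[P(R+R_*)]^{-1}$, where $R_*:\mathsf B^2\to\mathsf A^\infty$ has finite rank.*

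*Proof.* The operator $PR$ is Fredholm of index zero on $\mathsf B^2$, and the dense subspace $P\mathsf A^\infty$ contains a complement of its range. Choose $R_*$ so that $PR_*$ takes values in that complement and is injective on $\ker PR$. Then $P(R+R_*)$ is injective on $\mathsf B^2$, hence on each $\mathsf B^s$. It has index zero there, so it is invertible. ∎

**Proof of Theorem 2.** Assume (H). Since $1\notin\mathcal H_0$, (5) shows that $\mathbf P:H^2\to Y^2$ is onto. Proposition 6 and Lemma 7 give a regular right inverse $R'$ of $\mathbf P$ such that $\gamma R'$ has finite rank. Thus $\Pi=1-R'\mathbf P$ is a regular projection onto
$$\mathcal Z^s=\{u\in H^s(X):\mathbf Pu=0\},$$
and $\mathcal Z^\infty$ is dense in $\mathcal Z^2$.

Let $\dot H^t$ be the mean-zero subspace of $H^t(\Sigma)$. For $u\in\mathcal Z^2$, define $P_2u\in\dot H^{-1}$ by
$$\langle P_2u,\gamma v\rangle=B(u,v)\qquad(v\in\mathcal H).$$
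By (2), this agrees with the classical operator on $\mathcal Z^4$. By (5), $P_2:\mathcal Z^2\to\dot H^{-1}$ is onto.

By (6), $P_2+\pi\Delta_\Sigma\gamma$ maps $\mathcal Z^s$ boundedly into $H^{s-5/2}(\Sigma)$. Hence $\Pi E'(\pi-\pi\Delta_\Sigma)^{-1}$ is a right inverse of $P_2:\mathcal Z^s\to\dot H^{s-3}$ modulo compact operators. Lemma 7 gives a regular operator
$$R_1:\dot H^{s-3}\to\mathcal Z^s,\qquad P_2R_1=1.\tag{11}$$
By interpolation, it is also bounded for $s=3$.

Given smooth data, put $u_1=R'(a,b)$. By (2) with $v=1$, the function $q-P_2u_1$ has mean zero. Then $u=u_1+R_1(q-P_2u_1)$ is a smooth solution.

Conversely, suppose all such data are attained. Then any $v$ as in (H) is orthogonal to every mean-zero $a\in C^\infty(X)$, so it is constant. ∎

## 5. Weak solutions

Assume (H) throughout §§5–6.

### Removing the kernel

Write $\ker\mathcal E=\mathbb R\oplus V$, where $\dim V<\infty$. Proposition 5 gives $H^2(X)=\mathcal H+\ker\gamma$. So by (H) there are $w_i\in\ker\gamma$ such that the functionals $\xi_i=B(w_i,\cdot)$ restrict to a basis of $V^*$. For $u,v\in\mathcal H$ put
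$$\iota u=u+\sum_i\xi_i(u)w_i,\qquad\mathcal E'(u,v)=B(\iota u,v)=\mathcal E(u,v)+\sum_i\xi_i(u)\xi_i(v).$$
If $u\in\ker\mathcal E'$, testing with $V$ gives $\xi_i(u)=0$ for all $i$, and then $u$ is constant. So $\mathcal E'$ is symmetric and nondegenerate on $\dot{\mathcal H}=\{u\in\mathcal H:\int_\Sigma\gamma u=0\}$. Since $\gamma\iota=\gamma$, (6) gives
$$\mathcal E'(u,E\phi)=\pi\int_\Sigma\langle\nabla\gamma u,\nabla\phi\rangle+O\big(\|u\|_{H^2}|\phi|_{1/2}\big).\tag{12}$$

For $q\in H^{-1}(\Sigma)$, let $u_q\in\dot{\mathcal H}$ solve $\mathcal E'(u_q,v)=\langle q,\gamma v\rangle$ for all $v\in\dot{\mathcal H}$. Then
$$R_0:\dot H^{-1}\to\mathcal Z^2,\qquad R_0q=\iota u_q,$$
is a second right inverse of $P_2$. It need not preserve smoothness, but it is variational.

**Proposition 8.** *Let $F\in C^0(\Sigma)$ be positive and let $\kappa\notin4\pi^2\mathbb N$. Then*
$$J_\kappa(u)=\mathcal E'(u,u)-\kappa\log\int_\Sigma Fe^{2\gamma u}$$
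*has a critical point in $\dot{\mathcal H}$.*

The proof adapts the barycentre scheme of [DM], the localization of Chen–Li [CL], and Struwe's monotonicity argument [S]. Formula (12) is what makes these two-dimensional tools applicable.

*Proof.* For $\kappa=0$ take $u=0$. Otherwise let $m=\max(0,\lfloor\kappa/4\pi^2\rfloor)$. Let $t$ range over a small compact interval around $\kappa$ that avoids $\{0\}\cup4\pi^2\mathbb N$. After multiplying $F$ by a constant, Jensen's inequality gives $I(u):=\log\int Fe^{2\gamma u}\ge0$ on $\dot{\mathcal H}$.

Using $E$, we see that elements with smooth trace on $\Sigma$ are dense in $\dot{\mathcal H}$. Choose a maximal $\mathcal E'$-negative subspace $\mathcal H_-$ consisting of such elements, and let $\mathcal H_+$ be its $\mathcal E'$-orthogonal complement. Then $\dim\mathcal H_-<\infty$, and
$$\|u\|^2=\mathcal E'(u_+,u_+)-\mathcal E'(u_-,u_-)$$
defines an equivalent norm. Elements with smooth trace are also dense in $\mathcal H_+$.

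Let $\mathcal P$ be the space of probability measures on $\Sigma$ with the weak topology, and let $\Sigma_m\subset\mathcal P$ consist of those supported in at most $m$ points. Realize $\Sigma$ as a Euclidean polyhedron. The moments of degree at most $2m$ then embed $(\Sigma_m,\Sigma_{m-1})$ as a compact semialgebraic pair, which is triangulable. So $\Sigma_m$ is a retract of an open neighbourhood $\mathcal U\subset\mathcal P$.

For $m\ge1$, the set $\Sigma_m\setminus\Sigma_{m-1}$ is a $(3m-1)$-manifold and $\dim\Sigma_{m-1}\le3m-4$. Hence $H_{3m-1}(\Sigma_m;\mathbb Z_2)\ne0$. For $m=0$ take $\mathcal U=\emptyset$.

Let $\sigma_u\in\mathcal P$ be the normalization of $e^{2\gamma u}dA$, and set $\mathcal A=\{u\in\mathcal H_+:\sigma_u\notin\mathcal U\}$.

*Step 1: $J_t$ is bounded below on $\mathcal A$, uniformly in $t$.* This is clear if $t<0$, so let $t>0$.

Given $\varepsilon,C_0>0$, there is a finite-dimensional space $W\subset\mathcal H_+$, with smooth traces, such that
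$$\pi|\nabla\gamma u|_0^2+C_0|\gamma u|_0^2\le(1+\varepsilon)\|u\|^2\qquad(u\in\mathcal H_+\cap W^\perp).\tag{13}$$
Otherwise there would be unit vectors $u_n\rightharpoonup0$ in $\mathcal H_+$ violating this inequality. Put $f_n=\gamma u_n$ and $v_n=u_n-Ef_n$. Then $|f_n|_{1/2}\to0$ and $v_n\rightharpoonup0$. Lemma 4(a) and (12) give the contradiction
$$1=\mathcal E'(v_n,v_n)+\mathcal E'(2u_n-Ef_n,Ef_n)\ge\pi|\nabla f_n|_0^2+o(1).$$

The set $\mathcal P\setminus\mathcal U$ is compact, and each of its measures has at least $m+1$ points in its support. So there are $\delta>0$ and finitely many families $\{O_0,\dots,O_m\}$ of discs with disjoint closures, such that each $\sigma\notin\mathcal U$ gives mass at least $\delta$ to every disc of some family.

The Moser–Trudinger inequality [F] gives $\log\int_\Sigma e^{2f}\le\frac1{4\pi}|\nabla f|_0^2+C|f|_0+C$. Apply it to $\chi_if$, where the cutoffs $\chi_i$ have disjoint supports and equal $1$ on $O_i$. This yields
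$$\sum_i\log\int_{O_i}e^{2f}\le\frac{1+\varepsilon}{4\pi}|\nabla f|_0^2+C_\varepsilon(|f|_0^2+1).$$
Use this and (13) for the component of $u\in\mathcal A$ orthogonal to $W$. The component in $W$ has trace bounded pointwise by $C\|u\|$. We obtain
$$(m+1)I(u)\le\frac{(1+\varepsilon)^2}{4\pi^2}\|u\|^2+C\|u\|+C.$$
Since $t<4\pi^2(m+1)$, the claim follows.

*Step 2: test functions.* Suppose $m\ge1$. Let $d=\min(\mathrm{dist}_\Sigma,1)$. For $\lambda\ge0$ and $\sigma\in\Sigma_m$ put
$$\phi_{\lambda,\sigma}(y)=\frac12\log\int_\Sigma\Big(\frac{1+\lambda^2}{1+\lambda^2d(y,p)^2}\Big)^2d\sigma(p).$$
This is continuous in $(\lambda,\sigma)$ with values in $H^1(\Sigma)$, and $\phi_{0,\sigma}=0$. With $d_\sigma=d(\cdot,\operatorname{supp}\sigma)$, we have
$$0\le\phi_{\lambda,\sigma}\le-2\log d_\sigma,\qquad|\nabla\phi_{\lambda,\sigma}|\le\min(\lambda,2/d_\sigma).$$
So the family is bounded in $W^{1,3/2}\subset H^{1/2}$, and
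$$|\nabla\phi_{\lambda,\sigma}|_0^2\le8\pi m\log(1+\lambda)+C.$$
Direct integration gives $\int e^{2\phi_{\lambda,\sigma}}\ge c(1+\lambda)^2$. It also shows that the normalization of $e^{2\phi_{\lambda,\sigma}}dA$ tends to $\sigma$ as $\lambda\to\infty$, uniformly in $\sigma$.

Let $u_{\lambda,\sigma}$ be the $\mathcal H_+$-component of $E\phi_{\lambda,\sigma}$ in $\mathcal H=\mathbb R\oplus\mathcal H_-\oplus\mathcal H_+$. The other two components are bounded. For the $\mathcal H_-$-component, use (12) with $u\in\mathcal H_-$ and integrate by parts on $\Sigma$. Hence $\gamma u_{\lambda,\sigma}-\phi_{\lambda,\sigma}$ is uniformly bounded. By (12) and $t>4\pi^2m$,
$$J_t(u_{\lambda,\sigma}+\zeta)\le-c\log(1+\lambda)-\|\zeta\|^2+C\|\zeta\|+C\qquad(\zeta\in\mathcal H_-).\tag{14}$$

*Step 3: linking.* Let $\mathcal C$ be the cone $[0,\lambda_*]\times\Sigma_m$ with $\lambda=0$ collapsed to a point. Let $\mathcal B$ be the closed ball of radius $\ell$ in $\mathcal H_-$. Put
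$$(D,\partial D)=(\mathcal C,\{\lambda=\lambda_*\})\times(\mathcal B,\partial\mathcal B),\qquad\Theta(\lambda,\sigma,\zeta)=u_{\lambda,\sigma}+\zeta .$$
If $m=0$, the first factor is $(\text{point},\emptyset)$ and $\Theta(\zeta)=\zeta$; then (14) holds with $\lambda=0$. Choose $\ell$, and then $\lambda_*$, so large that $J_t\circ\Theta\le\inf_{\mathcal A}J_t-1$ on $\partial D$.

Let $\Xi(u)=(\sigma_u,u_-)$ and
$$(\mathcal P\times\mathcal H_-,\mathcal O)=(\mathcal P,\mathcal U)\times(\mathcal H_-,\mathcal H_-\setminus0).$$
Then $\Xi(u)\notin\mathcal O$ exactly when $u\in\mathcal A$.

Deform the first component of $\Xi\Theta$ in two stages. First shrink the bounded function $\gamma\Theta-\phi_{\lambda,\sigma}$ linearly to zero. Then move the resulting measure linearly to $(\lambda/\lambda_*)\sigma+(1-\lambda/\lambda_*)\sigma_0$, where $\sigma_0$ is normalized area. If $\lambda_*$ is large, the measures with $\lambda=\lambda_*$ stay in $\mathcal U$ throughout. For $m=0$, simply move to $\sigma_0$.

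Thus, as a map of pairs, $\Xi\Theta$ is homotopic to a product of two maps. The first is a map $(\mathcal C,\Sigma_m)\to(\mathcal P,\mathcal U)$ extending the inclusion of $\Sigma_m$. The second is the inclusion of $(\mathcal B,\partial\mathcal B)$. Both are nonzero in mod 2 homology, so $\Xi\Theta$ is too, by the Künneth formula.

Call a continuous map $\Theta':D\to\dot{\mathcal H}$ *admissible* if it equals $\Theta$ on $\partial D$. Such a map is homotopic to $\Theta$ relative to $\partial D$, so its image meets $\mathcal A$. Therefore
$$c(t):=\inf_{\Theta'\text{ admissible}}\ \max_DJ_t\circ\Theta'\ \ge\ \inf_{\mathcal A}J_t .$$

*Step 4: critical points for almost every $t$.* Since $I\ge0$, the function $c$ is nonincreasing. Let $t$ be a point of differentiability. There are admissible maps $\Theta_n$ with
$$J_t\circ\Theta_n\le J_{t-1/n}\circ\Theta_n\le c(t)+C/n.$$
On $S_n=\Theta_n(D)\cap\{J_t\ge c(t)-C/n\}$ we have $I=n(J_{t-1/n}-J_t)\le2C$. So $\mathcal E'(u,u)$ is bounded on $S_n$.

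By the quantitative deformation lemma [W, Lemma 2.3], there are $u_n$ with $\operatorname{dist}(u_n,S_n)\to0$ and $J_t'(u_n)\to0$. Indeed, otherwise $\Theta_n$ could be deformed, relative to $\partial D$, below the level $c(t)$.

Testing $J_t'(u_n)$ against $\mathcal H_-$ bounds $(u_n)_-$. The bound on $\mathcal E'$ at the nearby points of $S_n$ then bounds $u_n$. Since $J_t'$ is an isomorphism plus a compact map, a subsequence converges to a critical point.

*Step 5: compactness.* Let $u_n$ be critical for $J_{t_n}$, with $t_n\to\kappa$. Then $u_n=u_{q_n}$, where
$$q_n=t_nFe^{2\gamma u_n}/Z_n,\qquad Z_n=\int_\Sigma Fe^{2\gamma u_n}\ge1 .$$
It suffices to bound a subsequence of $q_n$ in $L^\infty$. A further subsequence then converges in $H^{-1}$, so $u_n$ converges to a critical point of $J_\kappa$.

Put $Gq=\gamma u_q$. Let $G_0=(-\pi\Delta_\Sigma)^{-1}$, taken to be zero on locally constant functions. By (12), $G-G_0$ maps $H^{-1}$ to $H^{3/2}$. It is symmetric, so it maps $H^{-3/2}$ to $H^1$. By interpolation it maps $H^{-5/4}$ to $H^{5/4}$.

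Now $q_n$ is bounded in $L^1\subset H^{-5/4}$, and $H^{5/4}$ embeds compactly in $C^0$. So along a subsequence, $\gamma u_n=w_n+k_n$, where $w_n=G_0q_n$ is bounded in $L^1$ and $k_n$ converges uniformly.

If $\kappa<0$, then $w_n\le C$ because the kernel of $G_0$ is bounded below. Hence $q_n$ is bounded.

If $\kappa>0$, the functions $W_n=2w_n-\log Z_n$ satisfy
$$-\Delta_\Sigma W_n=\tfrac{2t_n}{\pi}Fe^{2k_n}e^{W_n}-b_n,$$
with $b_n$ locally constant and bounded. In an isothermal disc, after passing to a subsequence, we remove $b_n$ by adding a convergent sequence of smooth functions to $W_n$.

We use the theorem of Brezis–Merle [BM] and Li–Shafrir [LS]. Suppose $-\Delta W_n=V_ne^{W_n}$ in a planar disc, where the $V_n\ge0$ are continuous and converge uniformly, and $\int e^{W_n}\le C$. Then along a subsequence one of the following holds:

- $W_n$ is locally bounded;
- $W_n\to-\infty$ locally uniformly off a finite, possibly empty, set, and $V_ne^{W_n}$ converges to a sum of point masses in $8\pi\mathbb N$.

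If $Z_n\to\infty$, the $L^1$ bound on $w_n$ forces the second alternative in every disc. Then $2\kappa/\pi\in8\pi\mathbb N$, which is excluded. So $Z_n$ is bounded along a subsequence. Then the first alternative holds in every disc, and $q_n$ is bounded. ∎

## 6. From weak to smooth solutions

We will vary the free boundary data. Since min-max solutions may be degenerate, we need a selection lemma.

**Lemma 9.** *Let $\mathcal K,Y$ be separable Hilbert spaces. Let $\mathcal F:\mathcal K\times Y\to Y$ be real analytic, with $\partial_q\mathcal F(z,q)$ Fredholm everywhere. Suppose that for every $z$ the equation $\mathcal F(z,q)=0$ has a solution. Then every nonempty open set $O\subset\mathcal K$ contains a ball on which there is a continuous solution $z\mapsto q(z)$.*

*Proof.* Define a *chart of size $n$* to be a pair of analytic maps $p:\Omega\to\mathbb R$ and $\eta:\Omega\to Y$, on an open set $\Omega\subset O\times\mathbb R^n$, such that $p(z,x)=0$ implies $\mathcal F(z,\eta(z,x))=0$.

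Lyapunov–Schmidt reduction describes the zero set of $\mathcal F$ locally by such charts, with $p$ the sum of squares of the reduced equations. By separability, countably many charts suffice. By Baire's theorem, for some chart the projection of $p^{-1}(0)$ to $\mathcal K$ is nonmeagre. Choose such a chart with $n$ minimal.

Suppose $n>0$, and let $p(z,x)=0$. There are two cases.

- All $x$-derivatives of $p$ vanish at $(z,x)$. Then $p(z,\cdot)$ vanishes near $x$, so $z$ is also the projection of a zero with $x_n$ rational.
- Otherwise $(z,x)$ lies in a set $\{\partial_x^\alpha p=0,\ \partial_{x_i}\partial_x^\alpha p\ne0\}$. By the implicit function theorem, each such set is a countable union of analytic graphs over open subsets of $O\times\mathbb R^{n-1}$.

Restricting $(p,\eta)$ to these rational hyperplanes and graphs gives countably many charts of size $n-1$. The projections of their zero sets cover that of $p^{-1}(0)$. This contradicts minimality.

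So $n=0$. The relatively closed, nonmeagre set $p^{-1}(0)$ contains a ball, and we take $q=\eta$ there. ∎

**Proof of Theorem 1.** By Theorem 2, choose a smooth $\omega_0$ with
$$P_4\omega_0=-Q,\qquad P_3\omega_0=-T,\qquad P_2\omega_0=-U+\kappa/|\Sigma|.$$
Put $F_0=Fe^{2\gamma\omega_0}$ and
$$\mathcal N(f)=\kappa\Big(\frac{F_0e^{2f}}{\int_\Sigma F_0e^{2f}}-\frac1{|\Sigma|}\Big).$$
It suffices to find $u\in\mathcal Z^\infty$ with $P_2u=\mathcal N(\gamma u)$. Indeed, $\omega=\omega_0+u$ then has $\tilde Q=\tilde T=0$ and $\tilde U=\kappa F/\int_\Sigma Fe^{2\omega}$. Adding a constant to $\omega$ normalizes the factor.

By Jensen's inequality and Trudinger's bound $\|f\|_{L^p}\le C\sqrt p\,|f|_1$, the map $\mathcal N:H^1(\Sigma)\to\dot H^0$ is analytic and bounded on bounded sets.

Let $\mathcal K=\{z\in\mathcal Z^2:P_2z=0\}$. The regular projection $1-R_1P_2$ shows that smooth elements are dense in $\mathcal K$. Choose finite-rank orthogonal projections $\Pi_n$ of $\mathcal K$, with ranges consisting of smooth functions, that converge strongly to the identity.

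Define $\mathcal F:\mathcal K\times\dot H^{-1}\to\dot H^{-1}$ by
$$\mathcal F(z,q)=q-\mathcal N(\gamma z+\gamma R_0q).$$
It is analytic, and $\partial_q\mathcal F$ is the identity plus a compact operator. For $z\in\mathcal K$, (6) gives $\Delta_\Sigma\gamma z\in H^{-1/2}$, so $\gamma z\in H^{3/2}\subset C^0$. Proposition 8, with weight $F_0e^{2\gamma z}$, shows that $\mathcal F(z,\cdot)$ has a zero.

By Lemma 9, any given nonempty open subset of $\mathcal K$ contains a closed ball $\bar B(z_0,\varepsilon)$ carrying a continuous and bounded solution $q(z)$. The equation then bounds $q(z)$ in $L^2$. Therefore
$$\mathcal M(z)=(R_0-R_1)q(z)$$
is a continuous map from this ball to $\mathcal K$ with relatively compact image.

For large $n$, the compact map
$$z\mapsto\Pi_nz_0-(1-\Pi_n)\mathcal M(z)$$
sends the ball into itself. By Schauder's theorem it has a fixed point $z$. At this point, $z+\mathcal M(z)=\Pi_n(z_0+\mathcal M(z))$ is smooth. The function $u=z+R_0q(z)$ therefore satisfies
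$$P_2u=\mathcal N(\gamma u),\qquad u-R_1\mathcal N(\gamma u)\in C^\infty(X).$$

Since $\mathcal N(\gamma u)\in L^2$, (11) gives $u\in H^3$. If $u\in H^s$ with $s\ge3$, then $\mathcal N(\gamma u)\in H^{s-1}(\Sigma)$, and so $u\in H^{s+2}$. Hence $u\in C^\infty(X)$.

Finally, suppose $\ker\mathcal E=\mathbb R$. Then $R_0$ takes values in $\mathcal H$, so $\mu\omega=\mu\omega_0+\mu z$. We have shown that $z$ can be found in any nonempty open subset of $\mathcal K$. For any $w\in H^2(X)$, solving $\mathcal E(v,\cdot)=-B(w,\cdot)$ gives $w+v\in\mathcal K$ with the same Neumann data as $w$. These data include all smooth pairs supported away from $\Sigma$, which are dense in $H^{1/2}(M)\oplus H^{1/2}(N)$. ∎

## 7. Lenses and the half-ball

**Proof of Theorem 3.** (a) An inversion centred at a point of $\Sigma$ maps $X$, minus that point, to a flat wedge with edge $\mathbb R^2_y$. The flat metric has $Q=T=U=0$. Write $\tilde g=e^{2u}|dx|^2$ on the wedge. Then $P_4u=0$, $P_3u=0$, and the derivatives of $u$ up to order three grow at most polynomially.

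Take $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^2\setminus0)$. Repeat the computation of §3 with $\Lambda=|D_y|$ and $\chi\equiv1$. The functions $v,w$ decay rapidly at infinity, and every term in (8) vanishes. Formula (2) still applies, because $u$ is $C^3$ and biharmonic. Hence
$$\int_{\mathbb R^2}\phi\,(P_2u+\pi\Delta_yu)=0 .$$
The function $P_2u+\pi\Delta_yu=e^{2u}(\tilde U-\pi\tilde K)$ is integrable, and its Fourier transform vanishes away from the origin. So it is zero.

(b) Lenses satisfy (H), by §2. Theorem 2 gives a smooth conformal metric with $\tilde Q=\tilde T=0$, so (a) shows that $\kappa=4\pi^2$. Let $K$ be the Gauss curvature of $g|_\Sigma$. We can therefore use Theorem 2 again to solve
$$P_4\omega=-Q,\qquad P_3\omega=-T,\qquad U+P_2\omega=\pi(K-\Delta_\Sigma f).$$
By (a), $\Delta_\Sigma(\gamma\omega-f)=0$. Subtracting a constant gives $\gamma\omega=f$.

(c) Let $\omega$ be a solution and put $f=\gamma\omega$. On the half-ball, $U=\pi/2$ and
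$$P_2\omega=-\tfrac\pi2\Delta_\Sigma f+\nu_M\psi+(\nu_N\varphi-\varphi).$$
Both $\nu_M\psi$ and $\nu_N\varphi-\varphi$ equal the mixed derivative of $\omega$ in the radius and the polar angle. By (a), $U+P_2\omega=\pi(1-\Delta_\Sigma f)$, so their common value is $\frac\pi4(1-\Delta_\Sigma f)$.

Also by (a), $\tilde K=1$, that is, $1-\Delta_\Sigma f=e^{2f}$. Thus $e^{2f}g_{S^2}$ is a Möbius pullback of the round metric, and
$$e^{2f}=\frac{1-|p|^2}{(1-p\cdot y)^2}$$
for some $|p|<1$. This proves (1), and it shows that the Neumann data determine $f$.

Conversely, assume (1) and define $f$ by the last formula. By (a) and (b), there is a smooth $\omega_1$ with $\gamma\omega_1=f$, $\tilde Q=\tilde T=0$ and $\tilde U=\pi$. Its Neumann data satisfy (1) with the same $p$. So $\psi'=\psi-\mu_M\omega_1$ and $\varphi'=\varphi-\mu_N\omega_1$ satisfy $\nu_M\psi'=\nu_N\varphi'-\varphi'=0$.

The difference of two solutions from Theorem A, with data differing by $(\psi',\varphi')$, is a function $u\in C^3(X)$ with Neumann data $(\psi',\varphi')$ and
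$$\gamma u=0,\qquad P_4u=0,\qquad P_3u=0,\qquad P_2u=0.$$
Then $\omega=\omega_1+u$ is the required solution.

Two solutions with the same Neumann data have the same trace $f$. Adding their difference to a solution from Theorem A therefore gives another solution of that same problem. By the uniqueness in Theorem A, the difference is zero. ∎
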